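\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\meas}{\operatorname{meas}}
\title{The moments of the exponential sum over tuples of $k$-free numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{- Introduction}

When the $L^1$ mean of the exponential sum over a set of integers is small, the circle method can treat additive problems in that set which are otherwise beyond it. There are, however, few sets of arithmetic interest for which the order of magnitude of this mean is known.

Let $k\geq2$, and call an integer $k$-free if it is not divisible by the $k$-th power of a prime. Write $S(\alpha)$ for the exponential sum over the $k$-free numbers up to $x$. Brüdern, Granville, Perelli, Vaughan and Wooley \cite{bgprw} gave the first non-trivial bounds for its $L^1$ mean, and Balog and Ruzsa \cite{br} then proved
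\[ \int_0^1|S(\alpha)|d\alpha\asymp x^{1/(k+1)}.\]
Keil \cite{keil} showed that the $\nu$-th moment has order $x^{\nu/(k+1)}$ for $\nu<1+1/k$ and order $x^{\nu-1}$ for $\nu>1+1/k$. Versions for short intervals are due to Sun \cite{sun} and Doyle \cite{doyle}.

Less is known about patterns of $k$-free numbers. Brüdern, Perelli and Wooley \cite{bpw} took up the question for twins, where the sum runs over the $n\leq x$ with $n$ and $n+1$ both $k$-free, and showed that then
\[ \int_0^1|S(\alpha)|d\alpha\ll x^{1/(k+1)+\epsilon}.\]
To our knowledge the true order has remained open, for twins and for every longer pattern. Here we determine it for all patterns and all moments. The Balog--Ruzsa bound turns out to fail for every pattern, by a power of $\log x$ which depends on the additive structure of the pattern.

\begin{theorem}
Fix $k\geq2$, $r\geq2$ and integers $0\leq h_1<\dots<h_r$. Suppose that for every prime $p$ the number $R_p$ of classes modulo $p^k$ occupied by the $h_i$ is less than $p^k$. Let $f(n)$ be $1$ if $n+h_1,\dots,n+h_r$ are all $k$-free and $0$ otherwise, and put
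\[ S(\alpha)=\sum_{1\leq n\leq x}f(n)e(n\alpha),\qquad W=\int_0^1\big|e(h_1u)+\dots+e(h_ru)\big|^{1+1/k}du,\]
\[ V=x^{1/(k+1)}(\log x)^{k(W-1)/(k+1)}.\]
Then for fixed $\nu>0$ and all large $x$
\[ \int_0^1|S(\alpha)|^\nu d\alpha\asymp
\begin{cases}V^\nu&\text{if }\nu<1+1/k,\\ x^{1/k}(\log x)^W&\text{if }\nu=1+1/k,\\ x^{\nu-1}&\text{if }\nu>1+1/k.\end{cases}\]
\end{theorem}

The condition on $R_p$ only excludes the case where $f$ vanishes identically. The function $|e(h_1u)+\dots+e(h_ru)|$ is not constant and has mean at least $1$, so always $W>1$. For squarefree twins $W=\Gamma(5/2)/\Gamma(7/4)^2$, and the case $\nu=1$ reads
\[ \int_0^1\Big|\sum_{n\leq x}\mu^2(n)\mu^2(n+1)e(n\alpha)\Big|d\alpha\asymp x^{1/3}(\log x)^{\gamma},\qquad
\gamma=\frac23\left(\frac{\Gamma(5/2)}{\Gamma(7/4)^2}-1\right)=0.3825\dots.\]
For longer patterns $W$ is not determined by $k$ and $r$. It has order $r^{1/k}$ if the $h_i$ form an arithmetic progression, and order $r^{1/2+1/2k}$ if their differences are all distinct.

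As in \cite{bgprw}, \cite{br} and \cite{keil}, we split $S$ into a part which is small in $L^1$ and a part which is small in $L^2$. Those papers split according to the size of $d$ in $\sum_{d^k|n}\mu(d)$. For tuples the Gauss sums, evaluated by Parry \cite{parry} within Brüdern's theory \cite{brudern}, vary greatly among fractions with the same denominator. We therefore split according to the size of the Gauss sum itself. The resulting pieces are no longer divisor sums, and they contain too many fractions for the large sieve to give a sharp bound. The main work is to show that their mean square is nevertheless the one suggested by Parseval's identity. The same estimate shows that most fractions with a large Gauss sum are well separated, and this gives the lower bounds.

In Section 2 we count integers near multiples of large $k$-th powers. In Section 3 we count the large Gauss sums, which is where $W$ appears. Section 4 contains the mean square estimate, Section 5 applies it to the large values of two weighted exponential sums, and in Section 6 we deduce the theorem.

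Implied constants may depend on $k$, the $h_i$, $\nu$ and $\epsilon$, where $\epsilon>0$ is arbitrarily small and may change from line to line. We take $x$ to be a large integer and write
\[ \theta=\frac1{k+1},\qquad s=1+\frac1k,\qquad L=\log x.\]
The letter $p$ denotes a prime, $d$ and $m$ denote squarefree numbers, and $\omega(d)$ is the number of primes dividing $d$. We use without comment the divisor bound and the estimate $\sum_{d\leq z}A^{\omega(d)}\ll z(\log 2z)^A$ for fixed $A\in\mathbb N$. As usual $e(\alpha)=e^{2\pi i\alpha}$ and $\|\alpha\|$ is the distance to the nearest integer. The Fejér kernel $F_M(\alpha)=\sum_{|n|<M}(1-|n|/M)e(n\alpha)$ has integral $1$ and satisfies
\[ 0\leq F_M(\alpha)\ll\min\left(M,\frac1{M\|\alpha\|^2}\right),\qquad F_M(0)=M,\qquad F_M(\alpha)\geq\frac M2\quad\text{for }\|\alpha\|\leq\frac1{4M}.\]

\section{- Counting multiples of large $k$-th powers}

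The elementary count of $k$-free tuples (see \cite{mirsky}) has error term $x^{2\theta+\epsilon}$. This is about $V^2$, so we need to save a little more. We use Heath-Brown's approximate determinant method \cite{hb}, as applied by Reuss \cite{reuss} to the equation below. Reuss has a better exponent for fixed $h$. We need uniformity in $h$, so we give a short version of the argument.

\begin{lemma}\label{det}
There is an $\eta>0$, depending only on $k$, such that for $X\geq2$ and $0<|h|\leq X^\eta$ the equation
\begin{equation}\label{eqn} p^ku-q^kv=h\end{equation}
has $\ll X^{2-1/20}$ solutions in distinct primes $p,q$ and integers $u,v$, all lying in $[X^{1-\eta},X^{1+\eta}]$.
\end{lemma}
\begin{proof}
We may suppose $X$ is large. Write $A\lesssim B$ for $|A|\ll X^{C\eta}B$ with $C$ depending only on $k$. It is enough to show there are $\lesssim X^{31/16}$ solutions. The pair $(p,q)$ determines $u$ modulo $q^k$, and so determines the solution.

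Put $y=p/q$ and $z=v/u$, so that $y,z\lesssim1$ and $z-y^k=-h/(q^ku)\lesssim X^{-3}$. Let $\Delta=X^{-7/4}$ and divide the range of $y$ into $\lesssim X^{7/4}$ intervals $[y_0,y_0+\Delta)$. In one such interval write $t=y-y_0$. Then
\[ t\lesssim\Delta,\qquad z-y_0^k-ky_0^{k-1}t\lesssim X^{-3},\qquad tz-y_0^kt\lesssim\Delta^2.\]
Take any four solutions from the interval. By column operations the determinant with rows $(1,y,z,yz)$ is $\lesssim\Delta^3X^{-3}=X^{-33/4}$. Multiplying each row by $qu$ turns it into an integer which is $\lesssim X^{-1/4}$, and so it vanishes if $\eta$ is small. Hence the matrix formed from all solutions in the interval has rank at most three. By Cramer's rule there are integers $A,B,C,D\ll X^{O(1)}$, not all zero, with
\begin{equation}\label{aux} (Aq+Bp)u+(Cq+Dp)v=0\end{equation}
for all these solutions.

Suppose $AD\neq BC$. The greatest common divisor $g$ of $Aq+Bp$ and $Cq+Dp$ divides $AD-BC$, and $(u,v)=(\lambda/g)(Cq+Dp,-Aq-Bp)$ for some $\lambda|h$. Therefore
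\[ p^k(Cq+Dp)+q^k(Aq+Bp)=gh/\lambda,\]
and there are $\lesssim1$ choices for $g$ and $\lambda$. If instead $AD=BC$, then the left side of \eqref{aux} is a linear form in $p,q$ times a linear form in $u,v$. The first factor vanishes for at most one pair $(p,q)$. The second vanishes for $\lesssim1$ pairs $(u,v)$, because their greatest common divisor divides $h$, and for each of these pairs \eqref{eqn} is an equation in $p,q$. In either case all but at most one of the pairs $(p,q)$ lie on $\lesssim1$ algebraic curves of degree at most $k+1$.

By Dirichlet's theorem there are coprime $a,b$ with $1\leq b\leq X^{7/8}$ and $|by_0-a|\leq X^{-7/8}$. Then $bp-aq\lesssim X^{1/8}$, so the pairs $(p,q)$ lie on $\lesssim X^{1/8}$ parallel lines, each containing $\lesssim X/b$ of them. One of our curves contains at most $k+1$ of the lines and meets each of the others at most $k+1$ times. So an interval with $b\geq X^{13/16}$ contains $\lesssim X^{3/16}$ solutions, and these intervals contribute $\lesssim X^{31/16}$ in total.

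For each smaller $b$ there are $\lesssim b$ values of $a$, and each pair $a,b$ arises from $\lesssim X^{7/8}/b$ intervals. This leaves $\lesssim X^{27/16}$ intervals. Each contains $\lesssim\Delta X^2=X^{1/4}$ fractions $p/q$, so these too contribute $\lesssim X^{31/16}$.
\end{proof}

For a vector of integers $\mathbf j=(j_p)_{p|d}$ define
\[ Y_{d,\mathbf j}(n)=\prod_{p|d}\left(\mathbf 1_{p^k|n+j_p}-\frac1{p^k}\right),\]
and write $\mathcal M$ for the mean value of a periodic function.

\begin{lemma}\label{cov}
There is a $\delta>0$, depending only on $k$, with the following property. Let $h_r\leq J\leq\exp(\sqrt L)$, and let $\mathcal F$ be either

(a) the set of all $(d,\mathbf j)$ with every $j_p$ in $\{h_1,\dots,h_r\}$, or

(b) the set of all $(d,\mathbf j)$ with $\omega(d)\leq L^{1/3}$ and every $|j_p|\leq J$.

\noindent Then for any interval $I$ of integers contained in $J<|n|\leq2x$
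\[ \sum_{(d,\mathbf j),(d',\mathbf j')\in\mathcal F}\Big|\sum_{n\in I}Y_{d,\mathbf j}(n)Y_{d',\mathbf j'}(n)-|I|\mathcal M(Y_{d,\mathbf j}Y_{d',\mathbf j'})\Big|\ll x^{2\theta-\delta}.\]
\end{lemma}
\begin{proof}
Put $Z=x^{2\theta-2\delta}$. Since $2\theta>1/k$ we have $Z\geq(3x)^{1/k}$ if $\delta$ is small. Let $K$ be the number of values allowed for each $j_p$. In case (b) we restrict the variables $m$ and $g$ below to have at most $2L^{1/3}$ prime factors. Then in both cases $(6K^2)^{\omega(m)}\ll(mx)^\epsilon$.

Say that $m$ \emph{hits} $n$ if for every $p|m$ there is an allowed $j$ with $p^k|n+j$. For $n\in I$ we have $0<|n+j|\leq3x$, so such primes are at most $Z$. Moreover
\begin{equation}\label{hit} \sum_{m\text{ hits }n}(6K^2)^{\omega(m)}\ll x^\epsilon.\end{equation}
In case (a) this is because $m$ divides $\prod_i(n+h_i)$. In case (b) we choose at most $2L^{1/3}$ primes from a set of size $\ll JL$, so the sum is at most $\exp(O(L^{5/6}))$.

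We first show that
\begin{equation}\label{few} \#\{n\in I:\ n\text{ is hit by some }m>Z\}\ll Zx^\epsilon.\end{equation}
Multiply together the prime factors of $m$ in decreasing order until the product $m'$ first reaches $x^{\theta+2\delta}$. Since $1-(k-1)\theta=2\theta$, the number of $n$ for which we obtain $m'\leq Z$ is
\[ \ll\sum_{x^{\theta+2\delta}\leq m'\leq Z}K^{\omega(m')}\left(\frac x{m'^k}+1\right)\ll Zx^\epsilon.\]
If $m'>Z$, then $m'$ has at least two prime factors and the last one taken exceeds $x^{\theta-4\delta}$. So there are distinct primes $p,q\in[x^{\theta-4\delta},x^{\theta+2\delta}]$ with
\[ n+j=p^ku,\qquad n+j'=q^kv.\]
Here $j\neq j'$, since $(pq)^k>3x$ for small $\delta$. The number of such $n$ with $|n|\leq x^{1-6k\delta}$ is
\[ \ll K\sum_{p\geq x^{\theta-4\delta}}\frac{x^{1-6k\delta}}{p^k}\ll Zx^\epsilon.\]
For the other $n$, the integers $u,v$ have the same sign and $|u|,|v|=x^{\theta+O(\delta)}$. If $\delta$ is small enough, Lemma \ref{det} with $X=x^\theta$ and $h=\pm(j-j')$ shows that there are $\ll K^2x^{2\theta-\theta/20}\ll Z$ of these $n$. This proves \eqref{few}.

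Now consider the factor of $Y_{d,\mathbf j}Y_{d',\mathbf j'}$ at a prime $p|[d,d']$. It is a constant of modulus at most $p^{-k}$, plus at most two indicator functions of classes $-j$ modulo $p^k$ with coefficients of modulus at most $1$. Multiply out these factors. Each factorisation $[d,d']=mg$ then gives at most $2^{\omega(m)}$ indicator functions of classes modulo $m^k$, with coefficients of modulus at most $g^{-k}$, and $m$ hits every member of these classes. The number of $n\in I$ in such a class differs from $|I|/m^k$ by at most
\[ D(m)=\begin{cases}1&\text{if }m\leq Z,\\ 2x/m^k+\#\{n\in I:\ m\text{ hits }n\}&\text{if }m>Z.\end{cases}\]
At most $(3K^2)^{\omega(mg)}$ pairs from $\mathcal F$ have $[d,d']=mg$. By \eqref{hit} and \eqref{few} the sum in the lemma is therefore at most
\[ \sum_g\frac{(6K^2)^{\omega(g)}}{g^k}\sum_m(6K^2)^{\omega(m)}D(m)\ll x^\epsilon\left(Z+xZ^{1-k}\right)\ll Zx^\epsilon\ll x^{2\theta-\delta}.\qedhere\]
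\end{proof}

\section{- Gauss sums}

In this section we expand $f$ in additive characters and count the large coefficients.

Let $\Xi_d$ be the set of $\xi\in\mathbb Q/\mathbb Z$ of the form $\xi=\sum_{p|d}\xi_p$, where each $\xi_p\in\mathbb Q/\mathbb Z$ is a non-zero multiple of $p^{-k}$. In particular $\Xi_1=\{0\}$. The point $\xi$ determines $d$ and the $\xi_p$, and we call $d$ its \emph{level}. From now on $\xi$ always belongs to some $\Xi_d$. We have $|\Xi_d|\leq d^k$, and by orthogonality
\begin{equation}\label{Y} Y_{d,\mathbf j}(n)=\frac1{d^k}\sum_{\xi\in\Xi_d}e\Big(\sum_{p|d}j_p\xi_p\Big)e(\xi n).\end{equation}
Choose a set $\mathcal H_p\subseteq\{h_1,\dots,h_r\}$ of representatives for the $R_p$ occupied classes modulo $p^k$, and define
\[ G_p(u)=\frac{-1}{p^k-R_p}\sum_{h\in\mathcal H_p}e(hu),\qquad G(\xi)=\prod_{p|d}G_p(\xi_p)\quad(\xi\in\Xi_d),\qquad\rho=\prod_p\left(1-\frac{R_p}{p^k}\right)>0.\]
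Up to complex conjugation $G$ is the Gauss sum of the tuples found in Section 3 of \cite{parry}. By \eqref{Y}
\begin{equation}\label{fd} f_d(n):=\sum_{\xi\in\Xi_d}G(\xi)e(\xi n)=\prod_{p|d}\frac{-1}{1-R_p/p^k}\sum_{h\in\mathcal H_p}Y_{p,h}(n).\end{equation}
Thus $1-\sum_{h\in\mathcal H_p}\mathbf 1_{p^k|n+h}=(1-R_p/p^k)(1+f_p(n))$. Taking the product over $p$ gives
\begin{equation}\label{expand} f(n)=\rho\sum_df_d(n)\qquad\text{for }|n|>h_r,\end{equation}
and the series converges absolutely since $Y_{p,h}(n)=-p^{-k}$ for all large $p$. We also note that
\begin{equation}\label{triv} G(\xi)\ll r^{\omega(d)}d^{-k}\qquad(\xi\in\Xi_d).\end{equation}

Let $T_0$ be a large constant. For $T\geq T_0$ we write
\[ \ell=\log T,\qquad N=N(T)=T^{k+1}\ell^{W-1},\qquad E=\exp(\ell^{1/4}),\qquad J=\lceil\exp(\ell^{1/2})\rceil,\]
and we call $d$, and the elements of $\Xi_d$, \emph{regular} if
\[ T/E\leq d\leq TE\qquad\text{and}\qquad\omega(d)\leq\ell^{1/3}.\]
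Since $W>1$ we have $N\geq T^{k+1}$.

\begin{lemma}\label{count}
Let $T\geq T_0$.

(i) The number of $\xi$ with $|G(\xi)|\geq T^{-k}$ is $\asymp N$.

(ii) An arc of length $1/J$ contains $\ll N/J$ regular $\xi$ with $|G(\xi)|\geq(2T)^{-k}$.

(iii) We have
\[ \sum_{|G(\xi)|\geq T^{-k}}|G(\xi)|\ll T^{-k}N,\qquad\sum_\xi\min\big(|G(\xi)|,T^{-k}\big)^2\ll T^{-2k}N.\]

(iv) We have
\[ \sum_{\substack{d\leq TE\\ d\text{ not regular}}}\ \sum_{\xi\in\Xi_d}|G(\xi)|\ll\frac{T^{-k}N}\ell,\qquad\sum_{d>TE}\ \sum_{\xi\in\Xi_d}|G(\xi)|^2\ll\frac{T^{-2k}N}\ell.\]
In particular all but $O(N/\ell)$ of the $\xi$ in (i) are regular.
\end{lemma}
\begin{proof}
Put $\sigma(d)=\sum_{\xi\in\Xi_d}|G(\xi)|^s$, a multiplicative function on the squarefree numbers. For $p^k>h_r$ the sum $\sigma(p)$ is a multiple of a Riemann sum for $W$, and as $ks=k+1$ we get
\[ \sigma(p)=\frac{Wp^k+O(1)}{(p^k-r)^s}=\frac Wp+O\left(\frac1{p^2}\right).\]
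It follows that for large $z$
\begin{equation}\label{sigma} \sum_{d\leq z}\sigma(d)\asymp(\log z)^W.\end{equation}
The upper bound comes from the Euler product and Mertens' formula. For the lower bound take the $d$ composed of primes up to $z^c$, with $c>0$ small and fixed. Their total weight is $\gg(\log z)^W$. The weighted mean of $\log d$ over them is at most $\sum_{p\leq z^c}\sigma(p)\log p\leq\frac12\log z$, so those with $d\leq z$ carry at least half of this weight.

(i) By \eqref{triv}, any $\xi$ with $|G(\xi)|\geq(2T)^{-k}$ has level $d\leq T^2$. For $p|d$ write $\xi=\xi'+\xi_p$ with $\xi'\in\Xi_{d/p}$. Since $G(\xi)\ll|G(\xi')|p^{-k}$ we have $p\ll T|G(\xi')|^{1/k}$. So by Chebyshev's bound and \eqref{sigma}
\begin{equation}\label{log}
\sum_{|G(\xi)|\geq(2T)^{-k}}\ \sum_{p|d}\log p\leq\sum_{m\leq T^2}\ \sum_{\xi'\in\Xi_m}\ \sum_{p\ll T|G(\xi')|^{1/k}}p^k\log p\ll T^{k+1}\sum_{m\leq T^2}\sigma(m)\ll N\ell.
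\end{equation}
The inner sum on the left is at least $\ell/2$ unless $d\leq\sqrt T$, and there are at most $T^{(k+1)/2}$ points of such level. This gives the upper bound.

For the lower bound take any $\xi'$ of level at most $T^{1/8}$ with $|G(\xi')|\geq T^{-k/2}$, and put $z=T|G(\xi')|^{1/k}$, so that $\sqrt T\leq z\ll T$. Take a prime $p\in(z/2,z]$ and a non-zero multiple $\xi_p$ of $p^{-k}$ with $|\sum_ie(h_i\xi_p)|\geq1$. By continuity at $0$ there are $\gg p^k$ such multiples. Then $|G(\xi'+\xi_p)|\geq|G(\xi')|z^{-k}=T^{-k}$. The points obtained are distinct, because $p$ is the only prime factor of the level exceeding $T^{1/8}$. Each $\xi'$ gives $\gg z^{k+1}/\log z\gg T^{k+1}|G(\xi')|^s/\ell$ of them. The $\xi'$ omitted because $|G(\xi')|<T^{-k/2}$ contribute at most $1$ to $\sum_{m\leq T^{1/8}}\sigma(m)$, so by \eqref{sigma} we have found $\gg N$ points.

(ii) For regular $d$ we have $\sum_{p|d,\,p>J}\log p\geq\log(T/E)-\ell^{1/3}\log J\geq\ell/2$. For given $\xi'$ and $p>J$, at most $2p^k/J$ values of $\xi_p$ put $\xi'+\xi_p$ in the arc. So if we keep only these primes and these $\xi$ in \eqref{log}, the bound becomes $N\ell/J$.

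(iii) Both estimates follow from (i) by a dyadic split, using $k<k+1<2k$.

(iv) By \eqref{triv} the first sum is
\[ \ll\sum_{d<T/E}r^{\omega(d)}+2^{-\ell^{1/3}}\sum_{d\leq TE}(2r)^{\omega(d)}\ll T\ell^{2r}\left(E^{-1}+2^{-\ell^{1/3}}E\right)\ll\frac T\ell,\]
and the second is $\ll\sum_{d>TE}r^{2\omega(d)}d^{-k}\ll(TE)^{1-k}\ell^{r^2}\ll T^{1-k}/\ell$. The last claim follows on multiplying these two bounds by $T^k$ and $T^{2k}$ respectively.
\end{proof}

\section{- A mean square estimate}

We begin with a crude bound, valid for arbitrary coefficients. We then prove an asymptotic formula for coefficients which are Lipschitz functions of the Gauss sum.

\begin{lemma}\label{crude}
Let $D\geq1$, and let $a(\xi)$ be supported on levels at most $D$, with $|a(\xi)|\leq1$. Then
\[ \sum_{|n|\leq2x}\Big|\sum_\xi a(\xi)e(\xi n)\Big|^2\ll xD^{k+1}+D^{2k+2}.\]
\end{lemma}
\begin{proof}
The sum is at most $2\sum_{\xi,\xi'}F_{4x}(\xi-\xi')$, and the diagonal contributes $\ll xD^{k+1}$. Let $\xi$ and $\xi'$ run over $\Xi_d$ and $\Xi_{d'}$, and put $m=[d,d']$. Then $\xi-\xi'$ is a multiple of $m^{-k}$ and takes each value at most $(d,d')^k$ times. So the terms with $\xi\neq\xi'$ contribute
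\[ \ll(d,d')^k\sum_{b\geq1}\min\left(x,\frac{m^{2k}}{xb^2}\right)\ll(d,d')^km^k=(dd')^k,\]
and we sum this over $d,d'\leq D$.
\end{proof}

For the rest of this section we suppose $T_0\leq T\leq x^\theta$. Then $h_r\leq J\leq\exp(\sqrt L)$, and
\begin{equation}\label{range} T^{k+1}\leq x,\qquad x^{2\theta}\leq xT^{1-k}.\end{equation}

\begin{lemma}\label{ms}
Let $\phi:\mathbb C\to\mathbb C$ satisfy $|\phi(z)|\leq1$ and $|\phi(z)-\phi(z')|\leq2|z-z'|$. Put $a(\xi)=\phi(T^kG(\xi))$ for regular $\xi$ and $a(\xi)=0$ otherwise. Then for any interval $I$ of integers contained in $J<|n|\leq2x$
\[ \sum_{n\in I}\Big|\sum_\xi a(\xi)e(\xi n)\Big|^2=|I|\sum_\xi|a(\xi)|^2+O\left(\frac{xT^{k+1}}E\right).\]
\end{lemma}
\begin{proof}
For regular $d$ consider the function $\Phi_d(\mathbf u)=\phi\big(T^k\prod_{p|d}G_p(u_p)\big)$ on $(\mathbb R/\mathbb Z)^{\omega(d)}$. In each variable it has Lipschitz constant $\ll T^kr^{\omega(d)}d^{-k}\leq E^kr^{\ell^{1/3}}$. Let $\tilde\Phi_d$ be its convolution with $F_J$ in every variable. This is a trigonometric polynomial of degree less than $J$ in each variable, and both it and its coefficients are bounded by $1$. Since $\int_0^1F_J(u)\|u\|du\ll(\log J)/J$ we have
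\[ \Phi_d-\tilde\Phi_d\ll\ell^{1/3}E^kr^{\ell^{1/3}}\frac{\log J}J\ll J^{-1/2}.\]
Put $\tilde a(\xi)=\tilde\Phi_d\big((\xi_p)_{p|d}\big)$ for regular $\xi\in\Xi_d$ and $\tilde a(\xi)=0$ otherwise.

By \eqref{Y}, the sum $\sum_\xi\tilde a(\xi)e(\xi n)$ is a linear combination of the functions $Y_{d,\mathbf j}$ from case (b) of Lemma \ref{cov}, with coefficients of modulus at most $(TE)^k$. Its mean square over a period is $\sum_\xi|\tilde a(\xi)|^2$. So that lemma gives our formula for $\tilde a$ with an error which, by \eqref{range}, is
\[ \ll(TE)^{2k}x^{2\theta-\delta}\leq xT^{k+1}E^{2k}x^{-\delta}\ll xT^{k+1}/E.\]
Now apply Lemma \ref{crude}, with $D=TE$, to $a$, to $\tilde a$ and to a constant multiple of $J^{1/2}(a-\tilde a)$. By the Cauchy--Schwarz inequality and \eqref{range}, replacing $\tilde a$ by $a$ changes the left side by $\ll J^{-1/2}xT^{k+1}E^{2k+2}$. It changes the main term by $\ll J^{-1/2}x(TE)^{k+1}$. Both changes are $\ll xT^{k+1}/E$.
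\end{proof}

The first consequence is the decomposition described in the introduction.

\begin{lemma}\label{split}
There are coefficients $b(\xi)$, supported on levels at most $TE$, and a function $g$ such that
\[ f(n)=\rho\sum_\xi b(\xi)e(\xi n)+\rho g(n)\qquad\text{for }J<|n|\leq2x,\]
and
\begin{align*}
(A)\qquad&|b(\xi)|=\max\big(|G(\xi)|-T^{-k},0\big)\quad\text{for regular }\xi,\\
(B)\qquad&\sum_{\xi\text{ not regular}}|b(\xi)|\ll T^{-k}N/\ell\quad\text{and}\quad\sum_\xi|b(\xi)|\ll T^{-k}N,\\
(C)\qquad&\sum_{J<|n|\leq2x}|g(n)|^2\ll xT^{-2k}N.
\end{align*}
\end{lemma}
\begin{proof}
Define $a(\xi)$ as in Lemma \ref{ms} with $\phi(z)=z/\max(1,|z|)$, and put $b(\xi)=G(\xi)-T^{-k}a(\xi)$ for $\xi$ of level at most $TE$. Then (A) holds by construction, and (B) follows from Lemma \ref{count} (iii) and (iv). By \eqref{expand}
\[ g(n)=T^{-k}\sum_\xi a(\xi)e(\xi n)+\sum_{d>TE}f_d(n).\]
The first term satisfies (C) by Lemma \ref{ms} and Lemma \ref{count} (iii), because $T^{-k}|a(\xi)|\leq\min(|G(\xi)|,T^{-k})$. By \eqref{fd} the second term is an absolutely convergent combination, with bounded coefficients, of the functions from case (a) of Lemma \ref{cov}. Since $\mathcal M(f_df_{d'})=0$ for $d\neq d'$, that lemma gives
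\[ \sum_{J<|n|\leq2x}\Big|\sum_{d>TE}f_d(n)\Big|^2\ll x\sum_{d>TE}\ \sum_{\xi\in\Xi_d}|G(\xi)|^2+x^{2\theta-\delta}.\]
This is $\ll xT^{-2k}N$ by Lemma \ref{count} (iv) and \eqref{range}.
\end{proof}

The second consequence concerns the spacing of the set
\[ \mathcal A=\{\xi\text{ regular}:\ |G(\xi)|\geq T^{-k}\}.\]

\begin{lemma}\label{space}
Let $1\leq\Lambda\leq x/8$. The number of $\xi\in\mathcal A$ within distance $\Lambda/x$ of another element of $\mathcal A$ is
\[ \ll\Lambda N\left(\frac Nx+\frac1E\right).\]
\end{lemma}
\begin{proof}
Define $a(\xi)$ as in Lemma \ref{ms} with $\phi(z)=\min(1,\max(0,2|z|-1))$, and put $A(n)=\sum_\xi a(\xi)e(\xi n)$. Then $0\leq a\leq1$, we have $a=1$ on $\mathcal A$, and $a$ is supported on the points counted in Lemma \ref{count} (ii). Dividing the circle into $J$ equal arcs, that result gives
\[ \sum_{|n|\leq J}|A(n)|^2\leq2\sum_{\xi,\xi'}a(\xi)a(\xi')F_{2J}(\xi-\xi')\ll\sum_\xi a(\xi)\sum_{b\geq0}\frac NJ\cdot\frac J{1+b^2}\ll N^2.\]
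Let $M=\lfloor x/4\Lambda\rfloor$. Using Lemma \ref{ms} for $|n|>J$ we obtain
\[ \sum_{\xi,\xi'}a(\xi)a(\xi')F_M(\xi-\xi')=\frac1M\sum_{0\leq M'<M}\ \sum_{|n|\leq M'}|A(n)|^2\leq M\sum_\xi a(\xi)^2+O\left(N^2+\frac{xN}E\right).\]
The diagonal terms on the left cancel the main term on the right. The other terms are non-negative, and each pair of distinct elements of $\mathcal A$ within $\Lambda/x$ of one another contributes at least $M/2\gg x/\Lambda$.
\end{proof}

\section{- Large values of the exponential sum}

We now estimate how often two weighted versions of $S$ are large. One will give the upper bounds in the theorem and the other the lower bounds.

Let $y=\lceil\exp(\sqrt L)\rceil$, $M=\lfloor x/4\rfloor$ and $\tau(t)=\max(0,\min(1,2-|t|))$. Put
\[ w_1(n)=\tau(n/x)-\tau(n/y),\qquad w_2(n)=\max\left(0,1-\frac{|n-2M|}M\right),\]
and for $i=1,2$ let
\[ K_i(\alpha)=\sum_{n\in\mathbb Z}w_i(n)e(n\alpha),\qquad S_i(\alpha)=\sum_{n\in\mathbb Z}w_i(n)f(n)e(n\alpha).\]
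Then $K_1=2F_{2x}-F_x-2F_{2y}+F_y$ and $|K_2|=F_M$, so both kernels have bounded $L^1$ norm. Both weights lie in $[0,1]$ and are supported on $y<|n|\leq2x$. So for $T_0\leq T\leq x^\theta$ Lemma \ref{split} and Parseval's identity give
\begin{equation}\label{dec}
S_i(\alpha)=\rho\sum_\xi b(\xi)K_i(\alpha+\xi)+\rho\mathcal R_i(\alpha),\qquad\int_0^1|\mathcal R_i(\alpha)|^2d\alpha\ll xT^{-2k}N.
\end{equation}

\begin{lemma}\label{large}
There are constants $T_1\geq T_0$ and $0<\kappa\leq1$ such that, if $T\geq T_1$ and $N(T)\leq\kappa x$, then
\[ \meas\{\alpha\in[0,1]:|S_1(\alpha)|>xT^{-k}\}\ll\frac Nx\ll\meas\{\alpha\in[0,1]:|S_2(\alpha)|>xT^{-k}\}.\]
\end{lemma}
\begin{proof}
The hypothesis implies $T\leq x^\theta$. By Lemma \ref{split} (B) the sum over $\xi$ in \eqref{dec} has $L^1$ norm $\ll T^{-k}N$. The upper bound follows from Markov's inequality, applied to this sum and to $|\mathcal R_1|^2$.

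For the lower bound we choose in turn a large constant $\lambda$, a constant $\Lambda$ large in terms of $\lambda$, the value $\kappa=\Lambda^{-k-2}$, and $T_1$ large in terms of $\Lambda$. The implied constants below are independent of these choices.

Call $\xi\in\mathcal A$ \emph{crowded} if it lies within $\Lambda/x$ of another element of $\mathcal A$, and \emph{isolated} otherwise. By Lemma \ref{space} there are $\ll\Lambda^{-k-1}N$ crowded points. Using Lemma \ref{count} (iii) with $T/\Lambda$ in place of $T$,
\[ \sum_{\xi\text{ crowded}}|G(\xi)|\ll\left(\frac\Lambda T\right)^k\Lambda^{-k-1}N+\sum_{|G(\xi)|\geq(\Lambda/T)^k}|G(\xi)|\ll\frac{T^{-k}N}\Lambda.\]
By Lemma \ref{split} (A) we have $b(\xi)=0$ for regular $\xi$ outside $\mathcal A$. So with (B)
\begin{equation}\label{rest} \sum_{\xi\text{ not isolated}}|b(\xi)|\ll\frac{T^{-k}N}\Lambda,\end{equation}
where the sum runs over all $\xi$ other than the isolated points of $\mathcal A$.

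Let $\mathcal B$ be the set of isolated $\xi$ with $|G(\xi)|\geq(\lambda/T)^k$. By Lemma \ref{count} (i) this inequality has $\gg\lambda^{-k-1}N$ solutions. Of these $O(N/\ell)$ are not regular and $O(\Lambda^{-k-1}N)$ are crowded, so $|\mathcal B|\gg\lambda^{-k-1}N$. The arcs $\|\alpha+\xi\|\leq1/x$ with $\xi\in\mathcal B$ are disjoint, and their union $\mathfrak M$ therefore has measure
\begin{equation}\label{major} \meas\mathfrak M\gg\lambda^{-k-1}N/x.\end{equation}
On the arc belonging to $\xi\in\mathcal B$ we write the sum in \eqref{dec}, for $i=2$, as $b(\xi)K_2(\alpha+\xi)+\mathcal E(\alpha)$. By Lemma \ref{split} (A)
\[ |b(\xi)K_2(\alpha+\xi)|\geq(\lambda^k-1)T^{-k}M/2\geq\lambda^kxT^{-k}/10.\]
Every other isolated $\xi'$ has $\|\alpha+\xi'\|\geq(\Lambda-1)/x$ on this arc. Hence by Lemma \ref{split} (B) and \eqref{rest}
\[ \int_{\mathfrak M}|\mathcal E(\alpha)|d\alpha\leq\sum_{\xi'\text{ isolated}}|b(\xi')|\int_{\|\beta\|\geq(\Lambda-1)/x}F_M(\beta)d\beta+\sum_{\xi'\text{ not isolated}}|b(\xi')|\ll\frac{T^{-k}N}\Lambda.\]
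By this and \eqref{dec}, the part of $\mathfrak M$ on which $|\mathcal E|>xT^{-k}$ or $|\mathcal R_2|>\lambda^kxT^{-k}/20$ has measure
\[ \ll\left(\Lambda^{-1}+\lambda^{-2k}\right)N/x.\]
Since $2k>k+1$, comparison with \eqref{major} shows that this is less than half of $\mathfrak M$ for suitable $\lambda$ and $\Lambda$. On the rest of $\mathfrak M$ we have
\[ |S_2(\alpha)|\geq\rho\left(\lambda^k/20-1\right)xT^{-k}>xT^{-k}.\qedhere\]
\end{proof}

\section{- Proof of theorem}

Define $T_2$ by $N(T_2)=\kappa x$. Then $T_2\asymp(x/L^{W-1})^\theta$, so that $xT_2^{-k}\asymp V$. For $\nu>0$ put
\[ \mathcal I_\nu=\int_{T_1}^{T_2}\left(xT^{-k}\right)^\nu\frac{N(T)}x\,\frac{dT}T=x^{\nu-1}\int_{T_1}^{T_2}T^{k(s-\nu)}(\log T)^{W-1}\frac{dT}T.\]
The ranges $[T_2/2,T_2]$ and $[T_1,2T_1]$ contribute $\asymp V^\nu$ and $\asymp x^{\nu-1}$ respectively. The first of these gives the order of the whole integral if $\nu<s$, and the second does so if $\nu>s$. For $\nu=s$ we have $\mathcal I_s\asymp x^{1/k}L^W$. Thus
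\begin{equation}\label{ends} \mathcal I_\nu\gg V^\nu+x^{\nu-1}\end{equation}
in every case, and we have to show that $\int_0^1|S|^\nu\asymp\mathcal I_\nu$.

We use the formula
\[ \int_0^1|S_i(\alpha)|^\nu d\alpha=\nu\int_0^\infty U^{\nu-1}\meas\{\alpha\in[0,1]:|S_i(\alpha)|>U\}dU.\]
In the range $U=xT^{-k}$ with $T_1\leq T\leq T_2$ we apply Lemma \ref{large}. This range contributes $\ll\mathcal I_\nu$ for $i=1$ and $\gg\mathcal I_\nu$ for $i=2$. The smaller $U$ contribute $\ll V^\nu$. For $i=1$ and larger $U$, the measure is $\ll1/x$ by Lemma \ref{large} with $T=T_1$, and it vanishes for $U>4x$, so these $U$ contribute $\ll x^{\nu-1}$. With \eqref{ends} we conclude that
\begin{equation}\label{both} \int_0^1|S_1(\alpha)|^\nu d\alpha\ll\mathcal I_\nu\ll\int_0^1|S_2(\alpha)|^\nu d\alpha.\end{equation}

It remains to remove the weights. Write $\|\cdot\|_\nu$ for the $L^\nu$ mean on $[0,1]$, and suppose first that $\nu>1$. M. Riesz's theorem (see Chapter VII of \cite{zygmund}) says that restricting a trigonometric polynomial to an interval of frequencies increases its $L^\nu$ norm by at most a factor depending on $\nu$. As $w_1(n)=1$ for $2y\leq n\leq x$, it gives
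\[ \|S\|_\nu\ll\|S_1\|_\nu+y,\]
and $y\ll V$. On the other hand $w_2$ is supported in $[1,x]$, so $S_2$ is the convolution of $S$ with $K_2$. Therefore
\[ \|S_2\|_\nu\leq\|K_2\|_1\|S\|_\nu=\|S\|_\nu.\]
Together with \eqref{ends} and \eqref{both}, these two inequalities prove the theorem for $\nu>1$.

Finally let $0<\nu\leq1$, and fix $1<\nu_1<\nu_2<s$. We have just shown that $\|S\|_{\nu_1}\asymp\|S\|_{\nu_2}\asymp V$. By Hölder's inequality there is a $c\in(0,1)$, depending only on the three exponents, with
\[ \|S\|_\nu\leq\|S\|_{\nu_1}\leq\|S\|_\nu^c\,\|S\|_{\nu_2}^{1-c}.\]
Hence $\|S\|_\nu\asymp V$, which completes the proof.\qed

\end{document}
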